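\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\rr{{\mathbb R}}
\def\cc{{\mathbb C}}
\def\qq{{\mathbb Q}}
\def\zz{{\mathbb Z}}
\def\qab{{\mathbb Q}^{\rm ab}}
\def\ff{{\mathcal F}}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\al{\alpha}
\def\be{\beta}
\def\stb{,\ldots ,}
\def\sumjn{\sum_{j=1}^n}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{The discrete Pompeiu problem\\ for small families of rigid motions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kiss and Laczkovich proved that a function on $\rr^k$ $(k\ge2)$ is determined by its sums over the images of a nonempty finite set $K$ under all rigid motions. We prove the local form of their theorem: a function on a connected open set $\Omega$ is determined by its sums over any open family of copies of $K$ whose union is $\Omega$. No regularity is assumed, and weights are allowed. This follows from an identity of bounded length which expresses a finite difference of step $h$ through motions of size $O(\sqrt{|h|})$, the best possible order. We also show that in the plane, and in every even dimension, $2n-1$ suitable rotations combined with the translations suffice for all $n$-element sets at once. For the weighted problem in the plane this number is sharp.
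\end{abstract}

\section{Introduction and main results}

The Pompeiu problem asks when a continuous function is determined by its integrals over the congruent copies of a compact set. In the local form of the problem the function is given on a domain, and only the copies inside the domain may be used; see Berenstein and Gay \cite{BG} and Volchkov \cite{V}. This paper deals with the discrete problem, where the set is finite and the function is arbitrary.

Let $G_k$ be the group of rigid motions (orientation preserving isometries) of $\rr^k$, with its usual topology. By a {\it copy} of $K$ we mean a set $\phi(K)$ with $\phi\in G_k$. Given points $a_1\stb a_n\in\rr^k$, weights $c_1\stb c_n\in\cc$ and a family $\ff\subset G_k$, we consider the equations
\begin{equation}\label{e:main}
\sumjn c_j\, f(\phi(a_j))=0\qquad(\phi\in\ff).
\end{equation}

\begin{defin}
An $n$-element set $K=\{a_1\stb a_n\}$ has the {\it discrete Pompeiu property} with respect to $\ff$ if, for $c_1=\dots=c_n=1$, the only solution $f\colon\rr^k\to\cc$ of \eqref{e:main} is $f\equiv0$.
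\end{defin}

If dilations are also allowed, then the problem in the plane was solved by De Groote and Duerinckx \cite{GD}, and in the weighted case by Kiss, Laczkovich and Vincze \cite{KLV}, whose proof goes through finite differences. For rigid motions, the vertex set of a square was treated by Katz, Krebs and Shaheen \cite{KKS}, and parallelograms and some other sets in \cite{KLV}. The general case is due to Kiss and Laczkovich \cite[Theorem 1.4]{KL}: {\it if $k\ge2$, $\sum c_j\ne0$ and $\ff=G_k$, then \eqref{e:main} implies $f\equiv0$.}

They also observed that finitely many of the equations force $f$ to vanish at a given point \cite[Corollary 1.7]{KL}. That statement says neither where the copies involved lie, nor how many orientations they have. We address both questions. Our main result is that $G_k$ can be replaced by an arbitrary open family.

\begin{theorem}\label{t:open}
Let $k\ge2$, let $K=\{a_1\stb a_n\}\subset\rr^k$ have $n$ elements, and let $c_1\stb c_n$ be nonzero complex numbers with $\sum c_j\ne0$. Suppose that $\ff\subset G_k$ is open and that $\Omega=\bigcup_{\phi\in\ff}\phi(K)$ is connected. Then every $f\colon\Omega\to\cc$ satisfying \eqref{e:main} is identically zero.

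In particular, $K$ has the discrete Pompeiu property with respect to an open family $\ff$ if and only if the sets $\phi(K)$ $(\phi\in\ff)$ cover $\rr^k$.
\end{theorem}

After merging equal points and discarding zero weights, the case $\ff=G_k$ is the theorem of Kiss and Laczkovich. Our proof does not use their theorem, nor the result on unit equations on which it rests.

Theorem \ref{t:open} comes from a stronger, quantitative statement. Put $\Delta_hf(x)=f(x+h)-f(x)$. Call $\phi\in G_k$ {\it $\ep$-small} for $K$ if its linear part differs from the identity by at most $\ep$ in operator norm, and $|\phi(a)-a|\le\ep\diam K$ for every $a\in K$.

\begin{theorem}\label{t:id}
For every $n\ge2$ there are positive integers $d$ and $N$, depending only on $n$, with the following property. Let $k\ge2$, let $K=\{a_1\stb a_n\}\subset\rr^k$, and suppose $\delta=\min_{j\ne j'}|a_j-a_{j'}|>0$. If $0<\ep\le1$, $h\in\rr^k$ and $|h|\le\delta\ep^2/N$, then there are $\ep$-small motions $\phi_1\stb\phi_M$ and signs $s_1\stb s_M$, where $M\le N$, such that
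\begin{equation}\label{e:id}
\Delta_h^d f_1(a_1)=\sum_{t=1}^M s_t\sumjn f_j(\phi_t(a_j))
\end{equation}
for all functions $f_1\stb f_n$ from $\rr^k$ into an arbitrary Abelian group.
\end{theorem}

\begin{proof}[Deduction of Theorem \ref{t:open}]
We may assume $n\ge2$ and $\ff\ne\emptyset$. Extend $f$ by zero. Let $x\in\Omega$; after renumbering, $x=\phi(a_1)$ with $\phi\in\ff$. Apply Theorem \ref{t:id} to $\phi(K)$ and the functions $c_jf(\cdot+y)$. If $\ep$ and $y$ are small, then the motions $\phi_t\circ\phi+y$ belong to $\ff$. Hence $\Delta_h^df(x+y)=0$ for all small $y$ and $h$. So there is an open ball $V\subset\Omega$ centered at $x$ such that, for all $y,z$, the function $q\mapsto f(y+qz)$ is a polynomial of degree $<d$ on $\{q\in\qq\colon y+qz\in V\}$.

Let $\mathcal P$ be the space of those $P\colon\rr^k\to\cc$ for which $q\mapsto P(q_1y_1+\dots+q_ry_r)$ is a polynomial of degree $<d$ on $\qq^r$ for all $r$ and $y_1\stb y_r$. This space is translation invariant. An element of $\mathcal P$ that vanishes on a ball vanishes on every rational line through the center, hence everywhere.

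On $V$ the function $f$ agrees with an element of $\mathcal P$. To see this we may assume $x=0$. Let $P(y)$ be the value at $1$ of the polynomial that equals $f(qy)$ for small rational $q$. Then $P=f$ on $V$. Given $y_1\stb y_r$, interpolation in each variable shows that $f(\sum q_ly_l)$ equals a polynomial $G(q)$ for $q\in\qq^r$ near $0$. Restricting to the lines through $0$, we find that $\deg G<d$ and $P(\sum q_ly_l)=G(q)$ for all $q\in\qq^r$. Thus $P\in\mathcal P$.

As $\Omega$ is connected, a single $P\in\mathcal P$ agrees with $f$ on all of $\Omega$. Fix $\phi\in\ff$. The function $y\mapsto\sum c_jP(y+\phi(a_j))$ lies in $\mathcal P$ and vanishes near $0$, so it is zero. Therefore, for any $z$, the polynomial $G(q_0\stb q_n)=P(q_0z+\sum q_j\phi(a_j))$ satisfies $\sum c_jG(q+e_j)=0$, where $e_j$ is the $j$th unit vector. Comparing the terms of highest degree and using $\sum c_j\ne0$, we get $G=0$. Thus $P(z)=0$.

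Finally, if a point lies in none of the sets $\phi(K)$ $(\phi\in\ff)$, then its characteristic function solves \eqref{e:main}. This gives the last assertion.
\end{proof}

\begin{remark}
The hypotheses on $\ff$ cannot be dropped from Theorem \ref{t:open}. If $n\ge2$ and $\ff$ is a small neighborhood of the identity, then $\Omega$ is disconnected and there are nonzero locally constant solutions. As for openness, let $n=2$, $|a_1-a_2|=1$, $f(x)=(-1)^{\lfloor x_1\rfloor}$, and let $\ff$ consist of the motions with $f(\phi(a_1))+f(\phi(a_2))=0$. This is a Borel set with nonempty interior, and its copies cover $\rr^k$.

The order $\ep^2$ in Theorem \ref{t:id} is best possible. Let $a_1=0$, $a_2=e_1$, $\delta=1$ and $h=re_1$ with $r>0$. Take $f_1(x)=\cos(\pi x_1/r)$, $f_2(x)=-f_1(x-e_1)$, and $f_j=0$ for $j>2$. If $\phi$ is $\ep$-small, then the first coordinate of $\phi(a_2)-\phi(a_1)$ is within $\ep^2/2$ of $1$. So \eqref{e:id} forces $2^d\le N\pi\ep^2/(2r)$.
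\end{remark}

Our second result keeps all the translations and minimizes the number of rotations.

\begin{theorem}\label{t:rot}
{\rm (i)} Let $k\ge2$ be even, and let $c_1\stb c_n\in\cc$ with $\sum c_j\ne0$. Every nonempty open subset of $SO(k)$ contains rotations $\rho_1\stb\rho_{2n-1}$ with the following property: for all $a_1\stb a_n\in\rr^k$, the only function $f\colon\rr^k\to\cc$ such that
\begin{equation}\label{e:rot}
\sumjn c_j\,f(x+\rho_la_j)=0\qquad\text{for all $x\in\rr^k$ and all $l$}
\end{equation}
is $f\equiv0$.

{\rm (ii)} For $k=2$ and every $n\ge2$ there are positive weights $c_1\stb c_n$ for which no $2n-2$ rotations have this property.
\end{theorem}

\begin{remark}
Statement (i) fails in every odd dimension, already for $n=2$ and $c_1=c_2=1$. Given $\rho_1,\rho_2,\rho_3$, there is a unit vector $x$ with $\rho_1x=\rho_2x$. So a relation $\sum n_l\rho_l=0$ with $n_l\in\zz$ implies $|n_1+n_2|=|n_3|$, and then $\sum n_l$ is even. Choose $a$ outside the kernels of the countably many nonzero maps $\sum n_l\rho_l$. Then there is a homomorphism $f\colon\rr^k\to\cc^*$ with $f(\rho_la)=-1$ for $l=1,2,3$, and it solves \eqref{e:rot} for the pair $(0,a)$.

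We do not determine the least number of rotations in odd dimensions, or for an individual set $K$. Also, the constants $d$ and $N$ of Theorem \ref{t:id} come from a compactness argument and are not explicit.
\end{remark}

\subsection*{The structure of the paper}
Section 2 contains applications. In Section 3 we prove that exponentials remain linearly independent on an infinitesimal arc of a circle. From this we derive Theorem \ref{t:id}, for $k=2$ in Section 4 and for $k>2$ in Section 5. Section 6 contains the proof of Theorem \ref{t:rot}, and can be read independently.

\section{Applications to the local Pompeiu problem and to Steinhaus sets}

The motions taking $K$ into a given open set form an open family. So Theorem \ref{t:open} settles the local discrete Pompeiu problem for every domain.

\begin{corollary}
Let $k\ge2$, let $K\subset\rr^k$ be finite and nonempty, and let $\Omega\subset\rr^k$ be open and connected. The functions $f\colon\Omega\to\cc$ are determined by their sums over the copies of $K$ contained in $\Omega$ if and only if these copies cover $\Omega$.
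\end{corollary}

The bound on the length of \eqref{e:id} implies that discontinuities at different points of a copy can never cancel each other. We shall use that $\sum s_t=0$ in \eqref{e:id}, as we see by taking $f_1\equiv1$ and $f_j\equiv0$ for $j>1$.

\begin{corollary}
Let $k\ge2$, let $a_1\stb a_n\in\rr^k$ be distinct, let $c_1\stb c_n$ be nonzero, and let $f\colon\rr^k\to\cc$ be bounded. The function $\phi\mapsto\sum c_jf(\phi(a_j))$ is continuous at $\phi_0\in G_k$ if and only if $f$ is continuous at each of the points $\phi_0(a_j)$.
\end{corollary}

\begin{proof}
Only the necessity needs proof. We may assume that $n\ge2$ and that $\phi_0$ is the identity. Theorem \ref{t:id}, applied to $c_jf(\cdot+y)$ with $\ep=\sqrt{N|h|/\delta}$, shows that $\Delta_h^df(a_1+y)\to0$ as $y,h\to0$. Any sequence $h_\nu\to0$ has a subsequence along which $g(q)=\lim f(a_1+qh_\nu)$ exists for all $q\in\zz$. Then $g$ is bounded and $\Delta_1^dg=0$, so $g$ is constant, and $g(1)=f(a_1)$. Hence $f$ is continuous at $a_1$, and likewise at the other points.
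\end{proof}

A set meeting every congruent copy of $K$ in exactly one point is called a {\it Steinhaus set} for $K$. Answering a question of Jackson (see \cite{GMW}), Kiss and Laczkovich \cite{KL} showed that there is none if $k\ge2$ and $2\le|K|<\infty$. It turns out that the obstruction is present at every boundary point of every set.

\begin{corollary}
Let $k\ge2$, let $S\subset\rr^k$, and let $K$ be a finite set containing a boundary point of $S$. Then $|S\cap\phi(K)|$ is not constant on any neighborhood of the identity in $G_k$, not even modulo a prime $p$.
\end{corollary}

\begin{proof}
We may assume $|K|\ge2$. Let $a_1\in K$ be a boundary point, and let $f$ be the characteristic function of $S$ with values in $\zz/p\zz$. If the statement fails, then \eqref{e:id} gives $\Delta_h^df(a_1+y)=0$ for all small $y,h$. Take $p^r\ge d$. Then $\Delta_{p^rh}f(a_1)=\Delta_h^{p^r}f(a_1)=0$ for all small $h$. So $f$ is constant near $a_1$, a contradiction.
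\end{proof}

\begin{corollary}
For every $n\ge2$ there are rotations $\rho_1\stb\rho_{2n-1}$ of the plane such that, whenever $K\subset\rr^2$ has $n$ elements and $0<m<n$, no set $S$ meets every translate of every $\rho_l(K)$ in exactly $m$ points.
\end{corollary}

\begin{proof}
Apply Theorem \ref{t:rot} with unit weights to $1_S-m/n$.
\end{proof}

\section{Exponentials on infinitesimal arcs}

An {\it exponential} is a homomorphism from an Abelian group into the multiplicative group $F^*$ of a field. As in \cite{KLV} and \cite{KL}, we shall reduce our problem to exponentials. A neighborhood of the identity is not a group, so we pass to an ordered field with infinitesimals, where the infinitely small motions do form one.

Let $R$ be a real closed field, let $C=R(i)$, and put $|z|=\sqrt{z\bar z}$. Let $I$ be a convex additive subgroup of $R$ with $1\notin I$, and put
\begin{equation}\label{e:UQ}
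U=\{u\in C\colon |u|=1,\ |u-1|\in I\},\qquad Q=\{z\in C\colon \sqrt{|z|}\in I\}.
\end{equation}
Then $U$ is a multiplicative group. Every $u\in U$ is the square of $w=(1+u)/|1+u|$, and $w\in U$, as $|w-1|\le|u-1|$. The set $Q$ is an additive group closed under multiplication by elements of modulus at most $1$. In particular, it is divisible.

{\it Every element of $Q$ is an integer combination of elements of $U$.} It is enough to check this for $x$ and $ix$, where $0\le x\in Q\cap R$. We have $x=2-u-\bar u$, where $|u|=1$ and ${\rm Re}\,u=1-x/2$; here $|u-1|^2=x$. Also, $ix=u-\bar u$, where $u=\sqrt{1-x^2/4}+ix/2$; here $|u-1|^2\le x^2/2\le x$.

\begin{lemma}\label{l:cover}
Let $B\subset C$ be finite, with $|b|\ge1$ for all $b\in B$. Let $W$ be a $\qq$-linear subspace of $C$ such that
\begin{equation}\label{e:cover}
uB\cap W\ne\emptyset\qquad\text{for every }u\in U.
\end{equation}
Then $Q\subset W$.
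\end{lemma}

\begin{proof}
Since $B$ is finite, \eqref{e:cover} is preserved by intersections of chains. By Zorn's lemma we may assume that $W$ is a minimal subspace satisfying \eqref{e:cover}. First we prove a convexity property: for $y\in C$, $u\in U$ and integers $0\le s\le t$,
\begin{equation}\label{e:convex}
y\in W\ \text{ and }\ yu^t\in W\quad\Longrightarrow\quad yu^s\in W.
\end{equation}

Write $u=w^2$ with $w\in U$, and put
$$v_\la=\frac{1-\la w}{w-\la}\qquad(\la=2,3,\ldots).$$
Then $|v_\la|=1$ and $|v_\la-1|=(\la+1)|w-1|/|w-\la|\le3|w-1|$, so $v_\la\in U$. Direct computation gives
\begin{equation}\label{e:chord}
v_\la-v_\kappa=r_{\la\kappa}\,(v_\la v_\kappa-1),\qquad\text{where }\ r_{\la\kappa}=\frac{\la-\kappa}{1-\la\kappa}.
\end{equation}
For distinct $\la,\kappa,\mu$ we have $r_{\la\kappa}+r_{\kappa\mu}+r_{\mu\la}=-r_{\la\kappa}r_{\kappa\mu}r_{\mu\la}\ne0$. Adding three instances of \eqref{e:chord}, we conclude that $1$ is a rational combination of $v_\la v_\kappa$, $v_\kappa v_\mu$ and $v_\mu v_\la$.

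Consider the graphs on $\{2,3,\ldots\}$ as sets of pairs. By Ramsey's theorem, the graphs whose complete subgraphs have bounded size form a proper ideal. Let $\mathcal U$ be an ultrafilter on the set of pairs which is disjoint from this ideal, and put
$$W'=\bigl\{z\in C\colon \{\{\la,\kappa\}\colon zv_\la v_\kappa\in W\}\in\mathcal U\bigr\}.$$
This is a subspace. It satisfies \eqref{e:cover}, because for every $u_0\in U$ the finitely many graphs $\{\{\la,\kappa\}\colon u_0bv_\la v_\kappa\in W\}$ $(b\in B)$ cover all pairs. Every member of $\mathcal U$ contains a triangle, so $W'\subset W$ by the previous paragraph. By minimality, $W'=W$.

Now let $y,yu^t\in W$, and put $T=2t$. As both elements lie in $W'$, there is a set $\Lambda$ of $T+1$ integers such that $zv_\la v_\kappa\in W$ for $z\in\{y,yw^T\}$ and all distinct $\la,\kappa\in\Lambda$. By \eqref{e:chord}, $z(v_\la-v_\kappa)\in W$. Hence $z\sum_{\la\in\Lambda}q_\la v_\la\in W$ whenever the $q_\la$ are rational with sum zero. Given $0<r<T$, we can choose rational $q_\la$ such that $\sum q_\la\la^r=1$, and $\sum q_\la\la^{r'}=0$ for all other $r'\in\{0\stb T\}$. From the identity
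$$(w^T-\la^T)v_\la=w^{T-1}-\la^Tw+\sum_{r'=1}^{T-1}\la^{r'}(w^{T-1-r'}-w^{T+1-r'})$$
we obtain
$$y(w^{T-1-r}-w^{T+1-r})=yw^T\sum q_\la v_\la-y\sum q_\la\la^Tv_\la\in W.$$
For $r=T-1-2s$ this says that $yu^s-yu^{s+1}\in W$ $(0\le s<t)$. This proves \eqref{e:convex}.

Let $h\in Q$. Since $h/b\in Q$ for every $b\in B$, there are $u_1\stb u_r\in U$ such that each $h/b$ is an integer combination of them. For $x\in\zz^r$ put
$$u^x=u_1^{x_1}\cdots u_r^{x_r},\qquad B(x)=\{b\in B\colon u^xb\in W\}.$$
By \eqref{e:cover}, $B(x)\ne\emptyset$. Call $x$ {\it good} if $B(x+e_l)=B(x)$ for $l=1\stb r$. If $x$ is good and $b\in B(x)$, then $u^xu_lb\in W$ for every $l$, and therefore $u^xh\in W$.

By \eqref{e:convex}, on each line parallel to $e_l$ the points $x$ with $b\in B(x)$ form an interval. So $B(x+e_l)\ne B(x)$ for at most $2|B|$ points of the line. Thus the cube $\{-L\stb L\}^r$ has at most $2r|B|(2L+1)^{r-1}$ points that are not good. For large $L$ this is less than half of the cube, so there is an $x$ such that both $x$ and $-x$ are good. Then $u^{-x}h,u^xh\in W$, and \eqref{e:convex} gives $h\in W$.
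\end{proof}

In the next proof a valuation turns a linear relation between exponentials into a covering by subspaces. This device goes back to Bergman \cite{Be}.

\begin{lemma}\label{l:indep}
Let $a_1\stb a_n\in C$ with $|a_j-a_{j'}|\ge1$ for $j\ne j'$. Let $F$ be any field, and let $m\colon C\to F^*$ be an exponential that is not identically $1$ on $Q$. Then the functions $u\mapsto m(ua_j)$ $(j=1\stb n)$ on $U$ are linearly independent over $F$.
\end{lemma}

\begin{proof}
Suppose that $\sum c_jm(ua_j)=0$ on $U$, where the $c_j\in F$ are not all zero. The group $m(Q)$ is divisible and nontrivial, hence infinite. Choose $h_1,h_2,\ldots\in Q$ with distinct values $m(h_\nu)$.

Take ultrapowers by a free ultrafilter on the positive integers, and mark them by a hat. Then $\hat R$ is real closed, $\hat I$ is a convex subgroup not containing $1$, and $\hat U,\hat Q$ are the sets that \eqref{e:UQ} associates with $\hat I$. The exponential $\hat m\colon\hat C\to\hat F^*$ satisfies $\sum c_j\hat m(ua_j)=0$ for all $u\in\hat U$. The sequence $(h_\nu)$ defines an element $h\in\hat Q$, and $\hat m(h)$ is transcendental over $F$. By the extension theorem for valuations, $\hat F$ has a Krull valuation $v$ that is zero on $F^*$ and positive at $\hat m(h)$.

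The set $W=\{z\in\hat C\colon v(\hat m(z))=0\}$ is a $\qq$-linear subspace, since the value group is torsion free. In a vanishing sum of nonzero terms the least valuation occurs at least twice. So for every $u\in\hat U$ there are $j\ne j'$ with $u(a_j-a_{j'})\in W$. Lemma \ref{l:cover} gives $h\in W$, contrary to the choice of $v$.
\end{proof}

\section{Proof of Theorem \ref{t:id} for $k=2$}

\subsection*{The structure of the proof}
Formula \eqref{e:id} is an identity in a group ring. We first derive it from Lemma \ref{l:indep} for infinitely small motions. An ultraproduct of counterexamples to the theorem then contradicts this.

\medskip
We write $[z]$ for the basis element of a group ring that corresponds to $z$, so that $[z][z']=[z+z']$. The next lemma uses the notation of Section 3.

\begin{lemma}\label{l:nil}
Let $a_1\stb a_n\in C$, where $a_1=0$ and $|a_j-a_{j'}|\ge1$ for $j\ne j'$. Let $E$ be a $\qq$-linear subspace of $C$ containing $Q$ and all the elements $(u-1)a_j$ $(u\in U)$. For every $h\in Q$ there are integers $d\ge1$, $M\ge0$, signs $s_t$ and elements $x_t\in E$, $u_t\in U$ such that in $\zz[C]$ we have
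\begin{equation}\label{e:ring}
\sum_{t=1}^M s_t\,[x_t+u_ta_j]=\begin{cases}([h]-1)^d&\text{if }j=1,\\ 0&\text{if }j>1.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Put $g_u=([(u-1)a_j])_{j=1}^n\in\zz[E]^n$. Let $J$ be the ideal of $\zz[E]$ generated by all determinants $\det(g_{u_1}\stb g_{u_n})$ with $u_1\stb u_n\in U$. We claim that $([h]-1)^d\in J$ for some $d\ge1$.

If not, then some prime ideal $\mathfrak p\supset J$ does not contain $[h]-1$. Let $F$ be the field of fractions of $\zz[E]/\mathfrak p$, and let $m(z)$ be the image of $[z]$ in $F$. Then $m$ is an exponential with $m(h)\ne1$. We extend it to $C$ by composing it with a $\qq$-linear projection onto $E$. All the determinants vanish in $F$, so the vectors $(m(ua_j)/m(a_j))_{j=1}^n$ $(u\in U)$ lie in a hyperplane of $F^n$. This contradicts Lemma \ref{l:indep}, and proves the claim.

By Cramer's rule, $J\cdot\zz[E]^n$ lies in the $\zz[E]$-module generated by the vectors $g_u$. Hence $(([h]-1)^d,0\stb0)=\sum_t s_t[x_t]g_{u_t}$ for suitable $s_t,x_t,u_t$. Multiplying the $j$th coordinate by $[a_j]$ gives \eqref{e:ring}.
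\end{proof}

\subsection*{Conclusion of the proof}
Identify $\rr^2$ with $\cc$, and suppose that the planar statement fails for some $n$. Then for every $\nu\ge1$ there is a counterexample $K_\nu=\{a_{1,\nu}\stb a_{n,\nu}\}$, $\ep_\nu$, $h_\nu$ to the statement with $d=\nu$ and $N=\nu2^\nu$. Applying a similarity, we may assume that $a_{1,\nu}=0$ and $\delta=1$. Then $|h_\nu|\le\ep_\nu^2/(\nu2^\nu)$ and $r_\nu=\diam K_\nu\ge1$.

Let $R$ be the ultrapower of $\rr$ by a free ultrafilter, and let $a_j,h\in C$ and $\ep,r\in R$ be the classes of these sequences. Put
$$I=\{x\in R\colon q|x|\le\ep\ \text{ for } q=1,2,\ldots\},\qquad E=\{z\in C\colon |z|/r\in I\}.$$
Then $h\in Q\subset E$, and $(u-1)a_j\in E$ for all $u\in U$. So Lemma \ref{l:nil} provides the identities \eqref{e:ring}, with some $d$ and $M$.

Represent $x_t$ and $u_t$ by sequences $(x_{t,\nu})$ and $(u_{t,\nu})$. The identities \eqref{e:ring} follow from finitely many equalities between elements of $C$. Therefore we can fix $\nu\ge\max(d,M)$ such that they hold in $\zz[\cc]$ for the $\nu$th terms, and
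$$|u_{t,\nu}|=1,\qquad |u_{t,\nu}-1|\le\ep_\nu/4,\qquad |x_{t,\nu}|\le\ep_\nu r_\nu/4\qquad(t=1\stb M).$$
Multiply these identities by $([h_\nu]-1)^{\nu-d}$. The exponent on the right becomes $\nu$. On the left we get at most $\nu2^\nu$ signed terms $[\phi(a_{j,\nu})]$, where the motions $\phi$ do not depend on $j$ and have the form
$$\phi(z)=qh_\nu+x_{t,\nu}+u_{t,\nu}z\qquad(0\le q\le\nu).$$
As $|qh_\nu|\le\ep_\nu/2$, these motions are $\ep_\nu$-small for $K_\nu$. Apply the additive map $[z]\mapsto f_j(z)$ to the $j$th identity, and sum over $j$. We obtain \eqref{e:id} for $K_\nu$ and $h_\nu$, with exponent $\nu$. This contradicts the choice of the counterexample. \qed

\section{Proof of Theorem \ref{t:id} for $k>2$}

Let $d$ and $N$ be the constants for the plane, and put $r=\binom n2$. We show that $d$ and $rN$ work in every dimension. The idea is to use only motions parallel to a plane that contains $h$ and separates the points of $K$.

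Let $b_1\stb b_r$ be the unit vectors in the directions of $a_j-a_{j'}$ $(j<j')$. Following Bang \cite{Ba}, choose signs $\sigma_l$ for which $w=\sum\sigma_lb_l$ has maximal length. From $|w-2\sigma_lb_l|\le|w|$ we get $|\langle w,b_l\rangle|\ge1$ for every $l$, while $|w|\le r$. Let $\Pi$ be a two-dimensional linear subspace containing $w$ and $h$, and write $a_j=p_j+q_j$ with $p_j\in\Pi$ and $q_j\perp\Pi$. The distances between the points $p_j$ are at least $\delta/r$ and at most $\diam K$.

If $|h|\le\delta\ep^2/(rN)$, then the planar case applies to $p_1\stb p_n$ and to the functions $x\mapsto f_j(x+q_j)$ on $\Pi$. Extend the resulting motions of $\Pi$ by the identity on $\Pi^\perp$. The extensions are $\ep$-small for $K$ and satisfy \eqref{e:id}. \qed

\section{Proof of Theorem \ref{t:rot}}

We begin with (i). We may assume that all the weights are nonzero. Replacing $f$ by $f\circ\sigma$ shows that the property in question passes from $(\rho_l)$ to $(\sigma\rho_l)$ for any $\sigma\in SO(k)$. So it is enough to find rotations arbitrarily close to the identity. Identify $\rr^k$ with $\cc^{k/2}$; the rotation $\rho_l$ will be multiplication by a number $u_l$ with $|u_l|=1$.

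Suppose that \eqref{e:rot} has a solution $f\not\equiv0$. In the complex group algebra of the group generated by the vectors $u_la_j$, the elements $\sum_jc_j[u_la_j]$ annihilate $f$, and thus generate a proper ideal. By the Nullstellensatz there is an exponential $m$ with $\sum_jc_jm(u_la_j)=0$ for all $l$. It extends to $\rr^k$, as $\cc^*$ is divisible. Put $m_j(z)=m(za_j)$. We see that it suffices to choose the $u_l$ so that no exponentials $m_1\stb m_n\colon\cc\to\cc^*$ satisfy
\begin{equation}\label{e:exp}
\sumjn c_j\,m_j(u_l)=0\qquad(l=1\stb 2n-1).
\end{equation}

\subsection*{The idea of the proof}
We take all the $u_l$ in one lattice, and divide the indices $j$ into $r$ classes according to whether $m_j/m_{j'}$ has finite order on it. One exponential from each class gives a point of a torus of dimension $2r-2$. At most $2r-2$ of the equations can lower the dimension there. Each of the others has to hold in every class separately, and an arithmetic argument shows that this can happen at most $2(n-r)$ times. This accounts for only $2n-2$ equations.

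\medskip
We use two known results. Let $\qab$ be the field generated by the roots of unity, and let $\hgt$ denote the absolute logarithmic Weil height.
\begin{itemize}
\item[(A)] For $b_1\stb b_s\in\cc^*$, the equation $b_1x_1+\dots+b_sx_s=1$ has only finitely many solutions in roots of unity for which no subsum vanishes. This is the case of rank zero of \cite[Theorem 1.1]{ESS}.
\item[(B)] For every $H$ there is a $\gamma(H)>0$ such that every nonzero algebraic $x$ with $[\qab(x):\qab]\le H$ and $\hgt(x)<\gamma(H)$ is a root of unity. This follows from the main theorem of Amoroso and Zannier \cite{AZ}.
\end{itemize}
By (A) we can fix an integer $D\ge2$ with the following property. If $S\subset\{1\stb n\}$, the $\zeta_j$ are roots of unity, and $\sum_{j\in S}c_j\zeta_j$ vanishes but has no vanishing proper subsum, then $(\zeta_j/\zeta_{j'})^D=1$ for all $j,j'\in S$.

Let $\al$ be a root of $Dx^2+x+D$; this choice is taken from \cite[Lemma 4.3]{KL}. Then $\al$ is not real, $|\al|=1$, and $\al$ is not an algebraic integer. For $t\ge1$ the group $L_t=\zz+\zz\al+\dots+\zz\al^t$ is a lattice in $\cc$. The union $\zz[\al]$ of these lattices is not finitely generated, hence not discrete. Moreover,
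\begin{equation}\label{e:L}
L_t=L_1+\zz\al^t.
\end{equation}
Indeed, the quotient $A=L_t/(L_1+\zz\al^t)$ satisfies $D^tA=0$. It also satisfies $A=DA$, because $\al^s=-D(\al^{s-1}+\al^{s+1})$.

We shall take $u_l=\al^{t_l}$, where $t_0=1$ and $t_l\ge3t_{l-1}$ for $l\ge1$. The next lemma is a vector version of the three-term relation in \cite[Lemma 4.3]{KL}.

\begin{lemma}\label{l:circuit}
Let $X\subset\{1\stb2n-1\}$, and let each $b_l\in\zz^n$ $(l\in X)$ be of the form $e_j-e_{j'}$ with $j\ne j'$. Suppose that the vectors $u_lb_l$ are linearly dependent over $\qq$. Then they satisfy an integer relation in which one coefficient is prime to $D$ and all the others are divisible by $D$.
\end{lemma}

\begin{proof}
We may assume that $X$ is a minimal dependent set, with a relation $\sum n_lu_lb_l=0$ whose coefficients are nonzero integers with no common factor. The map $x\mapsto(x,\bar x)$ takes a $\qq$-basis of $\qq(\al)^n$ to a $\cc$-basis of $\cc^{2n}$. So the matrix with rows $(\al^{t_l}b_l,\al^{-t_l}b_l)$ has rank $|X|-1$, and its rows satisfy the same relation. Choose $|X|-1$ independent columns, and let $M_l$ be the minor in these columns that omits row $l$. By Cramer's rule, $(n_l)$ is proportional to $(\pm M_l)$. Expanding each row into its two halves, we get
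$$M_l=\sum_\sigma A_\sigma\,\al^{\sum_{s\ne l}\sigma_st_s},$$
where $\sigma$ runs over $\{\pm1\}^{X\setminus\{l\}}$. Each $A_\sigma$ is a determinant whose rows have at most one entry $1$, at most one entry $-1$, and no other nonzero entries. Hence $A_\sigma\in\{0,\pm1\}$.

Since $t_s\ge3t_{s-1}$, all sums $\sum\sigma_st_s$ with $\sigma_s\in\{0,\pm1\}$ are distinct. Let $\kappa_l$ be the least exponent that occurs in $M_l$ with $A_\sigma\ne0$. The numbers $\kappa_l$ are distinct; let $\kappa_{l_0}$ be the least of them. If a prime $p$ divides $D$, then $\al+\bar\al=-1/D$ and $\al\bar\al=1$ show that the $p$-adic valuation has an extension $v$ to $\qq(\al)$ with $v(\al)=v(D)$. Then $v(M_l)=\kappa_lv(D)$, and thus $v(n_l/n_{l_0})\ge v(D)$ for $l\ne l_0$. This holds for every $p\mid D$, and the lemma follows.
\end{proof}

Given $r\ge1$ and a lattice $L$, let $T(L)$ be the set of $r$-tuples $\mu=(\mu_1\stb\mu_r)$ of exponentials $L\to\cc^*$ with $\mu_1=1$. The values on a basis of $L$ identify $T(L)$ with $(\cc^*)^{2r-2}$. Let $F_0$ be the algebraic closure of $\qq(c_1\stb c_n)$ in $\cc$. A {\it generic point} of an irreducible variety defined over $F_0$ is a complex point lying in no proper subvariety defined over $F_0$. Such points exist, as $F_0$ is countable.

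For a partition $S_1\stb S_r$ of $\{1\stb n\}$ and roots of unity $\zeta_{js}$, consider the equations
\begin{equation}\label{e:class}
\sum_{\be=1}^r\Bigl(\sum_{j\in S_\be}c_j\zeta_{js}\Bigr)\mu_\be(u_s)=0.
\end{equation}

\begin{lemma}\label{l:split}
Let $t_0\stb t_{l-1}$ be given. Every sufficiently large $t_l$ has the following property, for all partitions and all roots of unity $\zeta_{js}$. Let $Z\subset T(L_{t_{l-1}})$ be the variety defined by \eqref{e:class} for $1\le s<l$. Suppose that $\mu\in T(L_{t_l})$ restricts to a generic point of an irreducible component of $Z$, and that no quotient $\mu_\be/\mu_{\be'}$ $(\be\ne\be')$ has finite order. Then $\mu_1(u_l)\stb\mu_r(u_l)$ are linearly independent over $\qab(c_1\stb c_n)$.
\end{lemma}

\begin{proof}
Fix a basis $w_1,w_2$ of $L_{t_{l-1}}$. Let $\theta$ be the tuple of the coordinates $\mu_\be(w_1),\mu_\be(w_2)$, and put $c=(c_1\stb c_n)$ and $F=\qab(c,\theta)$. Fix a transcendence basis $\tau'$ of $\qq(c)$, and nonzero polynomials over $\zz[\tau']$ vanishing at the numbers $c_j$. Choose a transcendence basis $\tau''$ of $F_0(\theta)$ over $F_0$ among the coordinates of $\theta$, and put $\tau=(\tau',\tau'')$.

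{\it Step 1: uniform bounds.} Regard $(c,\theta)$ as unknown and $(\zeta,\tau)$ as a parameter. Consider the system formed by the fixed polynomial equations for the $c_j$, the equations \eqref{e:class} for $s<l$, and the equations setting the chosen coordinates equal to $\tau''$. It has integer coefficients, and only finitely many such systems occur. Our point $(c,\theta)$ is an isolated solution. Indeed, $\theta$ lies on only one component of $Z$, and this component has only finitely many points at which the chosen coordinates equal $\tau''$.

By the semicontinuity of fiber dimension \cite[13.1.3]{EGA}, the pairs consisting of a parameter and an isolated solution form a constructible set defined over $\qq$. Let $x$ be one of the quantities
\begin{equation}\label{e:x}
c_j,\qquad(\mu_\be/\mu_{\be'})(w_1),\qquad(\mu_\be/\mu_{\be'})(w_2).
\end{equation}
The corresponding set of triples $(\zeta,\tau,x)$ is also constructible over $\qq$, and it has finite fibers over the parameters. Write it as a finite union of sets $\{P_1=\dots=P_q=0,\ P_0\ne0\}$. At each point of such a set, one of $P_1\stb P_q$ is nonzero as a polynomial in the last variable, since otherwise the fiber would be infinite. So $x$ is a root of a nonzero polynomial $P(\zeta,\tau,\cdot)$, where $P$ belongs to a finite list of integer polynomials depending only on $c$ and $t_0\stb t_{l-1}$.

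Consider the valuations of $\qab(\tau)$ given by the order along an irreducible polynomial and by the negative of the total degree. Let $\mathcal V$ be the set of all their extensions to $F$; it is empty if $\tau$ is empty. There is an integer $H$, depending only on the list and on $n$, such that $[F:\qab(\tau)]\le H$, and every $x$ in \eqref{e:x} satisfies
\begin{equation}\label{e:bounds}
|v(x)|\le H\quad(v\in\mathcal V),\qquad\quad \hgt(x)\le H\quad\text{if $x$ is algebraic.}
\end{equation}
The first bound holds because two terms of the equation for $x$ have the same valuation, and its coefficients have bounded degree in $\tau$. For the second, expand $P(\zeta,\tau,\cdot)$ in the monomials of $\tau$. An algebraic $x$ is a root of each coefficient of this expansion. Thus it is a root of a nonzero polynomial of bounded degree whose coefficients are sums of boundedly many roots of unity, and so its height is bounded.

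{\it Step 2: the choice of $t_l$.} Take $\eta>0$ with $\eta H<\min(1/H!,\gamma(H))$. Since $\zz[\al]$ is not discrete, it contains an element $z_1\ne0$ such that both $z_1$ and $z_2=\al z_1$ have the form $q_1w_1+q_2w_2$ with rational $q_1,q_2$ and $|q_1|+|q_2|<\eta$. We require $t_l$ to be so large that $z_1,z_2\in L_{t_l}$. Note that $z_1,z_2$ generate a subgroup of finite index in $L_{t_l}$.

Let $\psi=\mu_\be/\mu_{\be'}$ with $\be\ne\be'$. We claim that $\psi(u_l)\notin F$. Otherwise $\psi(L_{t_l})\subset F$ by \eqref{e:L}. Every $v\in\mathcal V$ takes its values in $(1/H!)\zz$, while \eqref{e:bounds} gives $|v(\psi(z))|\le\eta H$ for $z=z_1,z_2$. Hence $v\circ\psi=0$ on $L_{t_l}$ for all $v\in\mathcal V$. It follows that the minimal polynomial over $\qab(\tau)$ of any value of $\psi$ has coefficients without poles, that is, coefficients in $\qab$. So the values of $\psi$ are algebraic, of degree at most $H$ over $\qab$. Now \eqref{e:bounds} gives $\hgt(\psi(z))\le\eta H<\gamma(H)$ for $z=z_1,z_2$. By (B), $\psi(z_1)$ and $\psi(z_2)$ are roots of unity. Then $\psi$ has finite order, contrary to the hypothesis.

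{\it Step 3: independence.} Each number $y_\be=\mu_\be(u_l)$ has a positive power in $F$, and $F$ contains all roots of unity. Thus $\sigma\mapsto\sigma(y_\be)/y_\be$ is a character of the absolute Galois group of $F$. By Step 2 these characters are distinct. Applying all $\sigma$ to a linear relation over $F$ between the $y_\be$, we would obtain a linear relation between distinct characters. So there is no nontrivial relation.
\end{proof}

\subsection*{Conclusion of the proof of (i)}
Choose $t_1\stb t_{2n-1}$ successively so that $t_l\ge3t_{l-1}$, Lemma \ref{l:split} applies, and $u_l=\al^{t_l}$ is as close to $1$ as required. Suppose that \eqref{e:exp} has a solution, and restrict it to $L=L_{t_{2n-1}}$. Dividing by $m_1$, we may assume $m_1=1$.

Let $S_1\stb S_r$ be the classes of the relation ``$m_j/m_{j'}$ has finite order'', with $1\in S_1$. Choosing one $m_j$ from each class, starting with $m_1$, we obtain a point $\mu^0\in T(L)$. For $j\in S_\be$ the numbers $\zeta_{js}=m_j(u_s)/\mu^0_\be(u_s)$ are roots of unity, and $\mu^0$ satisfies \eqref{e:class} for every $s$. Let $Z_l\subset T(L)$ be defined by \eqref{e:class} for $1\le s\le l$. Choose irreducible components $Y_l$ of $Z_l$ such that
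$$\mu^0\in Y_{2n-1}\subset\dots\subset Y_1\subset Y_0=T(L).$$
As $\dim T(L)=2r-2$, the set $X=\{l\colon Y_l=Y_{l-1}\}$ has at least $2(n-r)+1$ elements.

Let $l\in X$, and let $\mu$ be a generic point of $Y_{l-1}$. No quotient $\mu_\be/\mu_{\be'}$ $(\be\ne\be')$ has finite order, since the same would then hold at $\mu^0$. The restriction map $T(L)\to T(L_{t_{l-1}})$ is a finite unramified covering defined over $\qq$, and $Z_{l-1}$ is the preimage of the variety $Z$ of Lemma \ref{l:split}. So $\mu$ restricts to a generic point of a component of $Z$. Since $\mu\in Z_l$, Lemma \ref{l:split} gives $\sum_{j\in S_\be}c_j\zeta_{jl}=0$ for every $\be$.

Fix a class $S$ with $\sum_{j\in S}c_j\ne0$. For $l\in X$, split $\sum_{j\in S}c_j\zeta_{jl}$ into minimal vanishing subsums. By the choice of $S$, the numbers $\zeta_{jl}$ cannot be constant on each of them. Hence there are $j,j'\in S$ such that $\xi_l=m_j(u_l)/m_{j'}(u_l)$ satisfies $\xi_l^D=1$ and $\xi_l\ne1$. Put $b_l=e_j-e_{j'}$.

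The vectors $u_lb_l$ $(l\in X)$ lie in $\{x\in\qq(\al)^S\colon\sum x_j=0\}$. The dimension of this space over $\qq$ is $2(|S|-1)\le2(n-r)<|X|$. So Lemma \ref{l:circuit} gives a relation $\sum n_lu_lb_l=0$, where some $n_{l_0}$ is prime to $D$ and the other coefficients are divisible by $D$. Apply the homomorphism $(x_1\stb x_n)\mapsto\prod m_j(x_j)$ to this relation. We get $1=\prod\xi_l^{n_l}=\xi_{l_0}^{n_{l_0}}$. Thus $\xi_{l_0}=1$, a contradiction. \qed

\subsection*{Proof of (ii)}
Let $u_1\stb u_{2n-2}$ be points of the unit circle; we may assume that they are distinct. For $n=2$ take $c_1=c_2=1$, $a_1=0$ and $a_2=1$. There is a real linear functional $\ell$ with $\ell(u_1),\ell(u_2)\in\{\pm1\}$, and $f=e^{\pi i\ell}$ solves \eqref{e:rot}.

For $n\ge3$ take $c_1=\dots=c_{n-1}=\omega$ and $c_n=1$, where $\omega>0$ is a fixed transcendental number. We look for exponentials $m_1\stb m_{n-1}$ on $\cc$ with
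\begin{equation}\label{e:low}
1+\omega\sum_{j<n}m_j(u_l)=0\qquad(l=1\stb2n-2).
\end{equation}
The automorphisms of the field $\cc$ act transitively on the transcendental numbers. So it is enough to solve \eqref{e:low} for all sufficiently small $\omega>0$.

Number the points $u_l$ cyclically, starting after a longest gap. For $j<n$ the gap from $u_{2j-1}$ to $u_{2j}$ is shorter than $\pi$. So there is a real linear functional $\ell_j$ that equals $1$ at these two points, and is less than $1$ at every other $u_l$. For $z\in\cc^{2n-2}$ let $g_j\colon\cc\to\cc$ be the real linear map with $g_j(u_l)=z_l$ for $l=2j-1,2j$. Put $m_j=\omega^{-\ell_j}e^{g_j}$. Then \eqref{e:low} becomes
$$1+e^{z_l}+\sum_{j\ne\lceil l/2\rceil}\omega^{1-\ell_j(u_l)}e^{g_j(u_l)}=0\qquad(l=1\stb2n-2).$$
All the exponents of $\omega$ are positive. At $\omega=0$ the system has the solution $z_l=\pi i$, with invertible Jacobian. By the implicit function theorem with a continuous parameter, it has a solution for all small $\omega>0$.

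Finally, let $A=\qq(u_1\stb u_{2n-2})$. Choose $a_1\stb a_{n-1}\in\cc$ linearly independent over the countable field $A$, and put $a_n=0$. For $j<n$ take an $A$-linear map $\pi_j\colon\cc\to A$ that equals $1$ at $a_j$ and $0$ at the other points $a_{j'}$. The nowhere vanishing function $f(x)=\prod_{j<n}m_j(\pi_j(x))$ satisfies $f(x+u_la_j)=f(x)m_j(u_l)$ for $j<n$. By \eqref{e:low}, it solves \eqref{e:rot}. \qed

\end{document}
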